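# Thermostating by deterministic scattering at arbitrary field strength: rigorous results for the periodic Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a deterministic, time reversible collision rule that provably thermostats the field driven periodic Lorentz gas. The flights are Newtonian, and the disks carry a single uniformly rotating phase. For any prescribed bound on the field, however large, one rule works for all fields below that bound. Almost every trajectory samples the same steady state, which has finite kinetic energy and exponentially decaying correlations. The conductivity is continuous, is bounded away from zero, and obeys the Einstein relation at zero field. At every nonzero field the steady state is singular and has the Gallavotti–Cohen symmetry. Nevertheless its averages approach those of a stochastic thermal wall as a parameter of the rule grows.

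PACS numbers: 05.20.-y, 05.45.-a, 05.60.Cd, 05.70.Ln

## I. INTRODUCTION

A particle driven through a lattice of elastic scatterers heats up without bound [1], so a steady current requires a thermostat. The best understood deterministic choice is Gaussian friction. For it, Chernov, Eyink, Lebowitz and Sinai proved the existence of a unique physical steady state, Ohm's law and the Einstein relation [2]. Such results were extended to general small forces [3], and Demers, Rey-Bellet and Zhang added the steady state fluctuation relation [4]. All of them require a weak field. Wojtkowski showed that the Gaussian model stays hyperbolic up to a threshold set by the curvature of the scatterers, and that elliptic orbits can appear beyond it [5]; see the review [6].

As an alternative one may leave the flights untouched and remove energy at the collisions. Rateitschak, Klages and Nicolis [7] did this reversibly. They transformed the velocity to coordinates in which the thermal flux is uniform, and applied a baker map there. Their simulations showed a steady state up to strong fields, but no regime of linear response. The steady state looked fractal, and it became smooth when random numbers replaced the baker map. Later work connected the method to stochastic walls [8] and expressed its phase space contraction through the heat absorbed by the disks [9]. To our knowledge, the existence of a steady state has not been proved for any rule of this kind.

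The closest rigorous result is that of Chernov and Dolgopyat [10]. Their walls reset the energy of the particle to a fixed level, and they recover the results of Ref. [2] for weak fields. Much is also known about random billiards with thermal walls [11,12], where noise is part of the model. A deterministic theory at strong fields has to cope with slow particles, which hop along a single disk. The same obstacle was recently noted for the many-particle Gaussian model [13].

In this paper we keep the scheme of Ref. [7], but change the velocity coordinates and replace the baker map by a translation that depends on the place and time of the collision. For this rule we obtain the steady state and its transport properties with no smallness condition on the field, and with neither slow nor fast particles excluded. The proof uses the standard pairs and growth lemma of Chernov and Dolgopyat [14], and norms modeled on those of Demers and Liverani [15]. Their use with a large kick parameter is familiar from the standard map [16]. The new ingredients are coordinates in which all parabolic flights have uniformly bounded derivatives, and a comparison with the stochastic wall that is uniform in time.

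Section II defines the model and its stochastic counterpart. Section III states and proves the main theorem, and Sec. IV gives conclusions. Two geometric estimates are derived in the Appendices.

## II. THE MODEL AND ITS EQUILIBRIUM PROPERTIES

Disks of radius one sit on a triangular lattice with gap $0<w_0<4/\sqrt3-2$. The horizon is then finite, and the value $0.2361$ of Ref. [7] is included. The particle has unit mass and acceleration $\boldsymbol\varepsilon$. The field has a fixed direction, denoted by $\parallel$, and strength $|\varepsilon|\le\varepsilon_0$, where $\varepsilon_0$ is arbitrary. By rescaling we set the temperature to $T=1$. Positive constants $C,c,k$ and $\lambda<1$ may change from line to line and depend only on the geometry and on $\varepsilon_0$.

Let $n=(\cos\beta,\sin\beta)$ and $e=dn/d\beta$. Consider a flight of duration $t$ from the point $n$ on the disk at the origin to the point $\ell+n'$ on the disk at the lattice vector $\ell$. Its initial and final velocities are

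$$v=\Delta/t-\boldsymbol\varepsilon t/2,\qquad v'=\Delta/t+\boldsymbol\varepsilon t/2,\qquad \Delta=\ell+n'-n. \tag{1}$$

We write $v_t=e\cdot v$, $v_n=n\cdot v$, $v_t'=e'\cdot v'$, $v_n'=-n'\cdot v'$ and $\xi=\Delta_\parallel$.

A parabola turns by at most $\pi$, so a long arc contains a long, nearly straight piece, which must hit a disk. Hence all flights have length at most $H/4$, for some $H\ge8$ depending only on the geometry. The length is at least $|\varepsilon|t^2/4$, so

$$|\ell|\le H,\qquad |\varepsilon|t^2\le H. \tag{2}$$

By Eq. (1), these bounds imply $t|v|\le2H$ and $t|v'|\le 2H$.

### A. Coordinates for the thermal flux

The thermal flux density is $m(v)=(2\pi)^{-1/2}v_ne^{-|v|^2/2}$ on $v_n>0$. Put

$$\varphi=\frac{v_n}{\sqrt{1+v_t^2}},\qquad z=v_t\sqrt{1+\varphi^2},$$

so that $|v|^2=\varphi^2+z^2$ and $1+|v|^2=(1+v_t^2)(1+\varphi^2)$. Define

$$G=1-\frac{e^{-\varphi^2/2}}{\sqrt{1+\varphi^2}},\qquad X=\operatorname{erf}\frac z{\sqrt2}-\sqrt{\frac2\pi}\,\frac{ze^{-z^2/2}}{2+\varphi^2}.$$

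Differentiation shows that both $m\,dv$ and $\frac12dG\,dX$ equal

$$(2\pi)^{-1/2}\varphi\,(1+\varphi^2)^{-3/2}(1+\varphi^2+z^2)\,e^{-|v|^2/2}\,d\varphi\,dz .$$

We now pinch the rectangle $0<G<1$, $|X|<1$ at both ends. Let $\varphi_*=1+6H\varepsilon_0$, $G_*=G(\varphi_*)$ and $y_*=2G_*-1$, and set

$$U(v_t,v_n)=(x,y)=b\,\big(X,\ y_*(1-|X|)\big)+(1-b)(0,\mp1). \tag{3}$$

For $\varphi\le\varphi_*$ we take the upper sign and $b=\sqrt{G/G_*}$. For $\varphi\ge\varphi_*$ we take the lower sign and $b=\sqrt{(1-G)/(1-G_*)}$.

The map $U$ is a homeomorphism of the half plane onto the diamond $\mathcal D=\{|x|+|y|<1\}$. Since $dx\,dy=(1\pm y_*)\,b\,|db|\,dX=dG\,dX$, it carries $m\,dv$ to normalized area. It is smooth except at $v_t=0$ and $\varphi=\varphi_*$. The images of these curves are three segments, which together with $\partial\mathcal D$ form a set $\Sigma$. We regard $\mathcal D$ as the torus $\mathbb R^2$ modulo the vectors $(1,\pm1)$.

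### B. The collision rule

The disks carry a common phase $\theta$ with $\dot\theta=1$. A collision is located by $a=(\beta,\theta)\in(\mathbb R/2\pi\mathbb Z)^2$, and a flight leads to $a'=(\beta',\theta+t)$. Its velocities are encoded by $u=U(v_t,v_n)$ and $w=U(v_t',v_n')$. The particle leaves the new collision point with the velocity encoded by

$$u'=w+Ka'\quad\text{on the torus }\mathcal D,\qquad K=N/\pi, \tag{4}$$

where $N$ is a large integer. The rule is local and does not depend on the actual field $\varepsilon$. It defines the collision map $F(a,u)=(a',u')$ on a four-dimensional torus, whose normalized volume we call $\mu_0$.

### C. Time reversibility and phase space volume

Time reversal exchanges incoming and outgoing states and acts as $r(\beta,\theta,x,y)=(\beta,-\theta,-x,y)$. It inverts the flight map $\Phi(a,u)=(a',w)$, and it also inverts the translation (4). Therefore $I=r\Phi$ satisfies

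$$I^2=1,\qquad IFI=F^{-1},\qquad \xi\circ I=-\xi. \tag{5}$$

By Eq. (1), $\partial_{\beta'}v=e'/t$ and $\partial_tv=-v'/t$. Hence

$$|\det\partial u/\partial a'|=2p,\qquad p=m(v)\,v_n'/t^2. \tag{6}$$

Likewise $|\det\partial w/\partial a|=2p^*$, where $p^*$ belongs to the reversed flight. Since $|v'|^2-|v|^2=2\varepsilon\xi$, we obtain, as in Ref. [9],

$$|\det DF|=|\det DI|=p^*/p=e^{-\varepsilon\xi}. \tag{7}$$

At zero field $\mu_0$ is thus invariant. It corresponds to a uniform position and a Maxwellian velocity.

### D. The stochastic wall

If $u'$ is instead drawn uniformly at each collision, $a$ performs a Markov chain with transition operator $P$. Call a flight *regular* if it touches no disk on the way and has $v_n,v_n'>0$. Regularity is an open condition and is preserved by reversal. The density of $P$ is the sum of $p$ over the regular flights from $a$ to $a'$.

**Lemma 1.** *For some $n_0$ the density of $P^{n_0}$ lies between $c$ and $C$. Consequently $\operatorname{osc}P^nh\le C\lambda^n\operatorname{osc}h$, and there is a unique stationary density $\nu$, with $c\le\nu\le C$. The stationary mean $j_\infty$ of $\xi$ satisfies $\varepsilon j_\infty\ge c\varepsilon^2$.*

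*Proof.* The upper bound follows from $p\le C(1+t)^{-4}$, shown in Appendix A.

For the lower bound fix $\varepsilon$. A regular flight starts from every $\beta$. Perturb the round trip formed by this flight and its reverse. By compactness there is $\rho>0$ such that any two angles within distance $\rho$ are joined by round trips whose durations fill an interval of length $\rho$. More than $2\pi/\rho$ round trips therefore join any $a$ to any $a'$. The $n$-step density is lower semicontinuous in $(\varepsilon,a,a')$, and a lower bound for it persists for larger $n$. Compactness now gives a uniform bound, and Doeblin's theorem gives the stated consequences.

By uniqueness $\nu$ depends only on $\beta$. Let $q=\nu(\beta)p$ be the stationary density of flights $(\beta,\beta',t,\ell)$, and $q^*$ its value on the reversed flight. Then

$$\eta:=\ln(q/q^*)=\varepsilon\xi+\ln\nu(\beta)-\ln\nu(\beta'),$$

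and so

$$\varepsilon j_\infty=\int q\eta=\tfrac12\int(q-q^*)\eta\ge\tfrac12\int\min(q,q^*)\,\eta^2 .$$

Take a fast regular flight to a neighboring disk with $\ell_\parallel\ne0$, and restore the initial angle by round trips. On this cycle of $l$ flights, and on all nearby cycles, $\sum\eta=\varepsilon\ell_\parallel$. Hence $\sum\eta^2\ge\varepsilon^2\ell_\parallel^2/l$. Integrating over a small box of angles and durations gives $\varepsilon j_\infty\ge c\varepsilon^2$ locally uniformly in $\varepsilon$, and hence uniformly. ∎

## III. NONEQUILIBRIUM STEADY STATE AND TRANSPORT

Let $X_n=\sum_{i<n}\xi\circ F^i$. The equilibrium diffusion coefficient is $D=\lim\mu_0(X_n^2)/(2n\mu_0(t))$, evaluated at $\varepsilon=0$. We restore $T$ in the statement.

**Theorem.** *For every $\varepsilon_0$ there is $N_0$ such that the following holds for all $N\ge N_0$ and $|\varepsilon|\le\varepsilon_0$.*

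1. *There is an invariant probability $\mu$ with respect to which Lebesgue almost every orbit of $F$ equidistributes. For Lipschitz observables, relaxation from $\mu_0$ to $\mu$ and decay of correlations are exponential, uniformly in $N$ and $\varepsilon$.*
2. *For almost every initial condition, the continuous time averages of $v_\parallel$, $|v|^2$ and $e^{c|v|^2}$ converge to finite limits independent of that condition.*
3. *Let $J$ be the mean of $v_\parallel$. The conductivity $\sigma=J/\varepsilon$ extends continuously to $[-\varepsilon_0,\varepsilon_0]$, satisfies $c\le\sigma\le C$, and has $\sigma(0)=D/T$.*
4. *The conductivity and the Lipschitz averages differ from those of the stochastic wall by $O(N^{-c})$, uniformly in $\varepsilon$.*
5. *For $\varepsilon\neq0$ the measure $\mu$ is singular, and phase space contracts at the mean rate $\varepsilon J/T>0$. For $0\le s\le1$ the limit $\mathcal E(s)=\lim n^{-1}\ln\mu(e^{-s\varepsilon X_n/T})$ exists, and $\mathcal E(s)=\mathcal E(1-s)$.*

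Throughout the proof, $K$ is taken sufficiently large.

### A. Distance to the singularities

A *ghost flight* is a parabola (1) that obeys Eq. (2) and has $v_n>0$. It may cross disks, and $v_n'$ may have either sign. It is *$\delta$-grazing* if $|v_n'|\le\delta(1+|v|)$. It is *kinked* if $v_n'>0$ and either $v_t'=0$ or $\varphi'=\varphi_*$.

Let $d(a,u)$ be the infimum of those $\delta$ for which one of the following holds:

- $u$ lies within $\delta$ of $\Sigma$;
- $(\beta,u)$ lies within $\delta$ of the initial data of a kinked or $\delta$-grazing ghost flight.

The function $d$ is 1-Lipschitz and independent of $\theta$. Where $d>0$ the true flight is regular and $F$ is smooth. The next two lemmas are proved in the Appendices.

**Lemma 2.** *Where $d>0$, the quantities $u,w,p$, regarded as functions of $(a,a')$, satisfy*

$$\|Du\|+\|Dw\|\le C,\qquad \|D^2u\|+\|D^2w\|+|D\ln p|\le C/d. \tag{8}$$

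*Moreover $d\le Cv_ne^{-c|v|^2}$, $t\le Cd^{-1/2}$ and $p\ge cd^k$.*

The diamond is a square. We subdivide it dyadically and say that a square of the $i$th generation has size $R=2^{-i}$.

**Lemma 3.** *If $Q$ is a dyadic square of size $R$ and $u\mapsto g(u)$ has Lipschitz constant at most $2/K$, then for all $s>0$*

$$\operatorname{area}\{u\in Q:\ d(g(u),u)\le sR\}\le Cs^{9/10}R^2 .$$

### B. Evolution of plaques

A *plaque* $W=(Q,g,f)$ is a graph $a=g(u)$ over a dyadic square of size $R$, carrying a probability density $f$, with

$$\|Dg\|\le2/K,\qquad \operatorname{Lip}Dg\le1/R,\qquad \operatorname{Lip}\ln f\le1/R .$$

We write $W(B)=\int_QB(g(u),u)f(u)\,du$. A plaque restricted to a dyadic subsquare and normalized is again a plaque. The measure $\mu_0$ is a mixture of *vertical* plaques, for which $Q=\mathcal D$ and both $g$ and $f$ are constant.

Let $\varrho(u)$ be the smaller of $d(g(u),u)$ and $\operatorname{dist}(u,\partial Q)$. It is 2-Lipschitz and at most $R$. By Lemma 3,

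$$W(\varrho^{-\gamma})\le CR^{-\gamma}\qquad(0\le\gamma\le7/8). \tag{9}$$

Put $\Gamma=Dg$, and denote partial derivatives by subscripts. Along the plaque $du=S\,da'$, with $S=(1-u_a\Gamma)^{-1}u_{a'}$. By Eq. (4), the map $u\mapsto u'$ is a local diffeomorphism on $\{\varrho>0\}$. The image has slope and unnormalized density

$$\Gamma'=(K+w_{a'}+w_a\Gamma S)^{-1},\qquad f'=\frac{2pf\,|\det\Gamma'|}{|\det(1-u_a\Gamma)|}. \tag{10}$$

By Eq. (8), $\|\Gamma'\|\le2/K$, and every inverse branch $\psi:u'\mapsto u$ has $\|D\psi\|=\|S\Gamma'\|\le C/K$. Thus $a$ and $a'$ vary with $u'$ at rate at most $C/K$. Differentiating Eq. (10) gives

$$\|D\Gamma'\|\le\frac C{K^3\varrho},\qquad|\nabla\ln f'|\le\frac C{K\varrho}. \tag{11}$$

Call an inverse branch $\psi$ on a dyadic square $Q'$ *admissible* if $R'\le c_1K\inf\varrho\circ\psi$, where $c_1$ is a small constant. Then $\varrho$ varies by at most a factor 2 on $\psi(Q')$. By Eq. (11) the image over $Q'$ is a plaque, and this remains true with $2c_1$ in place of $c_1$.

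Since $\|D\psi\|\le C/K$, path lifting extends the branch through $u$ to an admissible one on the dyadic square containing $u'$ whenever $R'\le\min(1,c_1K\varrho(u)/2)$. Two branches on dyadic squares whose ranges meet are nested, by uniqueness of lifts. The ranges of the maximal admissible branches therefore partition $Q$ up to a null set. We call the resulting plaques the *children* of $W$. They satisfy

$$\min(1,c_1K\varrho/4)\le R'\le c_1K\varrho. \tag{12}$$

Thus $F_*W$ is a mixture of plaques. By Eq. (9), the mean of $R'^{-3/4}$ in this mixture is at most $1+CK^{-3/4}R^{-3/4}\le1+\frac12R^{-3/4}$. It follows that $\mu_n=F^n_*\mu_0$ is a mixture of plaques with

$$\langle R^{-3/4}\rangle\le2,\qquad\mu_n(d^{-3/4})\le C. \tag{13}$$

### C. Comparison with the stochastic wall

Two plaques with the same $Q$ and $f$ are *$\delta$-twins*, for $\delta\le1$, if $|g-\tilde g|\le\delta R$ and $\|Dg-D\tilde g\|\le\delta$. For bounded Borel $B$ define

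$$|B|_1=\inf_{h\in\mathbb R}\sup_WR^{3/4}|W(B)-h|,\qquad |B|_2=\sup_{\delta\text{-twins}}R^{3/4}\delta^{-1/8}|W(B)-\tilde W(B)| .$$

Put $\|B\|=|B|_1+|B|_2$, which is at most $\|B\|_{\rm Lip}=\sup|B|+\operatorname{Lip}B$. Let $\bar B(a)$ be the average of $B$ over $u$, and let $\kappa=K^{-1/8}$.

**Lemma 4.** *For every plaque $W$ and every $B$ with $\|B\|<\infty$,*

$$|W(B\circ F)-W(\bar B\circ F)|\le C\kappa R^{-3/4}\|B\|, \tag{14}$$

$$|B\circ F|_2\le C\kappa|B|_2+C|B|_1. \tag{15}$$

*Proof.* Subtract a constant from $B$, so that $|W(B)|\le|B|_1R^{-3/4}$ for all plaques.

*Changing a density.* Let $f_1,f_2$ be unnormalized plaque densities on the same graph, with $|\ln(f_1/f_2)|\le\zeta\le1$. The function $f_2-f_1+4\zeta f_1$ lies between $2\zeta f_1$ and $6\zeta f_1$, and its logarithm is $C/(\zeta R)$-Lipschitz. It therefore splits into plaques of size at least $c\zeta R$. Hence

$$\Big|\int(f_2-f_1)B\Big|\le C\zeta^{1/4}R^{-3/4}|B|_1\int f_1. \tag{16}$$

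*Proof of Eq. (14).* A child on whose preimage $\varrho$ reaches $K^{-1/2}$ has $Q'=\mathcal D$, by Eq. (12). By Eq. (11), its density is uniform up to a factor $e^{\pm CK^{-1/2}}$. Making it exactly uniform costs $C\kappa|B|_1$, by Eq. (16). The result is a $4/K$-twin of the vertical plaque through any of its points, and passing to that plaque costs $C\kappa|B|_2$. The remaining children contribute at most

$$C|B|_1\,W\big(1+(K\varrho)^{-3/4};\ \varrho<K^{-1/2}\big)\le CK^{-3/8}R^{-3/4}|B|_1 .$$

*Proof of Eq. (15).* Let $W,\tilde W$ be $\delta$-twins. Interpolate by $g_s=g+s(\tilde g-g)$ for $0\le s\le1$, with corresponding functions $\varrho_s$. Move $u$ with $s$ so that its image $u'$ stays fixed. The equations of this flow are

$$\dot a=\Gamma_s\dot u+\tilde g-g,\qquad\dot u=u_a\dot a+u_{a'}\dot a',\qquad0=w_a\dot a+(K+w_{a'})\dot a' .$$

By Eq. (8) they define a locally Lipschitz vector field on $\{\varrho_s>0\}$, with

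$$|\dot u|+|\dot a|\le C\delta R,\qquad|\dot a'|\le C\delta R/K .$$

Fix a large constant $L$. From a point where $\varrho_s\ge L\delta R$, the flow exists on all of $[0,1]$ and changes $\varrho_s$ by at most a factor 2. Along it $\|\dot\Gamma_s\|\le C\delta$, so Eq. (10) gives

$$\|\dot\Gamma'\|\le\frac{C\delta R}{K^2\varrho},\qquad\Big|\frac d{ds}\ln f'\Big|\le\frac{C\delta R}\varrho .$$

Call a child of $W$ *good* if $\inf\varrho\ge L\delta R$ on its preimage. The flow transports a good child to a plaque in $F_*\tilde W$ over the same square $Q'$. Since $R'\ge\varrho$, the two graphs satisfy the twin conditions with $\delta'=C\delta R/(K\varrho)$. Their densities differ as in Eq. (16), with $\zeta=C\delta R/\varrho\le1$. The good children therefore contribute to $|W(B\circ F)-\tilde W(B\circ F)|$ at most

$$C\,(\kappa|B|_2+|B|_1)\,W\big((\delta R/\varrho)^{1/8}\varrho^{-3/4}\big)\le C(\kappa|B|_2+|B|_1)\,\delta^{1/8}R^{-3/4},$$

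where we used Eq. (9). On the other children of $W$ we have $\varrho<2L\delta R$. They contribute at most

$$C|B|_1W(\varrho^{-3/4};\ \varrho<2L\delta R)\le C|B|_1\delta^{1/8}R^{-3/4}.$$

It remains to treat the unmatched part of $\tilde W$. The transported pieces are disjoint, because the flow is injective. Running the flow backwards shows that they cover $\{\varrho_1\ge4L\delta R\}$ up to a null set. A transported square and a child of $\tilde W$ with overlapping preimages are nested, and both have size comparable to $\min(1,K\varrho_1)$. The unmatched part thus consists of plaques of size at least $c\varrho_1$ on which $\varrho_1<4L\delta R$. It obeys the same bound as the last display. ∎

Write $B_n=B\circ F^n$. Equation (14) gives

$$\sup|\bar B_{n+1}-P\bar B_n|\le C\kappa\|B_n\|,\qquad|B_{n+1}|_1\le\operatorname{osc}\bar B_n+C\kappa\|B_n\| .$$

We also have $\operatorname{osc}\bar B_n\le2|B_n|_1$. Together with Eq. (15), these bounds yield $\|B_{n+1}\|\le C\|B_n\|$ and

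$$\|B_{n+2}\|\le C\operatorname{osc}P^n\bar B+C(n)\,\kappa\|B\| .$$

Choose $n$ by Lemma 1, and then $K$, so that the right side is at most $\|B\|/2$. Iterating, and then summing the one-step errors, we obtain for all $n$

$$\|B_n\|\le C\lambda^n\|B\|,\qquad\sup|\bar B_n-P^n\bar B|\le C\kappa\|B\|. \tag{17}$$

### D. The steady state and its kinetic energy

By Eqs. (13) and (17), $|\mu_{n+i}(B)-\mu_n(B)|\le C\lambda^n\|B\|$. Hence $\mu_n$ converges weakly to a probability $\mu$. By lower semicontinuity $\mu(d^{-3/4})\le C$. Thus $F$ is continuous $\mu$-almost everywhere, and $\mu$ is invariant.

If $\|A\|_{\rm Lip}\le1$, multiplication by $A+2$ turns a plaque into a weighted sum of four plaques of half the size. Therefore

$$|\mu_i(A\,B_n)-\mu_i(A)\mu(B)|\le C\lambda^n\|A\|_{\rm Lip}\|B\|_{\rm Lip}. \tag{18}$$

Letting $i\to\infty$ gives the same bound for $\mu$. The second part of Eq. (17) gives

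$$|\mu(B)-\nu(\bar B)|\le C\kappa\|B\|_{\rm Lip}. \tag{19}$$

Physical observables are not Lipschitz. Call $A$ *tame* if it is locally Lipschitz on $\{d>0\}$, with $|A|\le Cd^{-1/2}$ and $|\nabla A|\le Cd^{-k}$. By Eqs. (6) and (8), $\|u_{a'}^{-1}\|\le C/p$. Lemma 2 then shows that $\xi$ and $t$ are tame. So are the integrals of $|v|^2$ and $e^{c|v|^2}$ over a flight, for small $c$.

Let $A^\delta$ be $A$ times a Lipschitz cutoff that vanishes for $d\le\delta$ and equals one for $d\ge2\delta$. By Eq. (9),

$$\|A^\delta\|_{\rm Lip}\le C\delta^{-k},\qquad W(|A-A^\delta|)\le C\delta^{1/4}R^{-3/4}. \tag{20}$$

Taking $\delta$ exponentially small in $n$ extends the exponential decay in Eq. (18) to tame observables when $A$ is bounded. Taking $\delta$ to be a small power of $\kappa$ extends Eq. (19) to tame observables, with error $CK^{-c}$.

To obtain time averages, put $\delta_n=n^{-\gamma}$ with $\gamma>0$ small. Since $\sum_n\mu_n(|A-A^{\delta_n}|)/n<\infty$, Kronecker's lemma shows that the cutoff does not affect the averages almost surely. By Eq. (18), the sum $\sum_{i\le n}A^{\delta_i}\circ F^i$ has $\mu_0$-variance at most $Cn^{1+2k\gamma}$. Chebyshev's inequality and the Borel–Cantelli lemma give convergence of the averages to $\mu(A)$ along $n=l^2$. The bound $|A^{\delta_n}|\le Cn^{\gamma/2}$ fills the gaps. Thus

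$$\frac1n\sum_{i<n}A\circ F^i\to\mu(A)\qquad\text{Lebesgue almost everywhere}.$$

Continuous time averages are ratios of such limits, with denominator $\tau=\mu(t)>0$. This proves parts 1 and 2. In particular $J=j/\tau$, where $j=\mu(\xi)$.

### E. Conductivity and linear response

We use the Kawasaki expansion, following Ref. [2]. Put $A=(1-e^{-\varepsilon\xi})/\varepsilon$, with $A=\xi$ at zero field. This function is bounded and tame, uniformly in $\varepsilon$. Equations (5) and (7) give

$$\mu_0(A)=0,\qquad\mu_0(\xi)=\tfrac\varepsilon2\mu_0(A\xi),\qquad\mu_n(\xi)-\mu_{n-1}(\xi)=\varepsilon\,\mu_0(A\,\xi\circ F^n).$$

Hence

$$\frac j\varepsilon=\tfrac12\mathcal C_0+\sum_{n\ge1}\mathcal C_n,\qquad\mathcal C_n=\mu_0(A\,\xi\circ F^n),\qquad|\mathcal C_n|\le C\lambda^n. \tag{21}$$

For each $\varepsilon$, almost every orbit avoids $\{d=0\}$, so any finite piece of it depends continuously on the field. By dominated convergence each $\mathcal C_n$ is continuous in $\varepsilon$. So is $\mu_n(t)$, because $\mu_n(t^{3/2})\le C$ provides uniform integrability. Both the series (21) and $\mu_n(t)\to\tau$ converge uniformly. Therefore $\sigma$ is continuous.

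At zero field the series is the Green–Kubo sum, equal to $\lim\mu_0(X_n^2)/2n$. Thus $\sigma(0)=D$, which reads $D/T$ in the original units.

For the stochastic wall, Eq. (7) gives the same expansion of $j_\infty/\varepsilon$. The term $\mathcal C_0$ is unchanged, and for $n\ge1$

$$\mathcal C_n^\infty=\mu_0\big(A\,(P^{n-1}\bar\xi)\circ F\big),\qquad|\mathcal C_n^\infty|\le C\lambda^n .$$

Equations (14), (17) and (20) give $|\mathcal C_n-\mathcal C_n^\infty|\le C\kappa\delta^{-2k}+C\delta^{1/4}$. For a suitable $\delta$ this is at most $CK^{-c}$, uniformly in $n$. Since both series decay exponentially,

$$|j-j_\infty|\le CK^{-c}|\varepsilon| .$$

Also $|\tau-\nu(\bar t\,)|\le CK^{-c}$ and $c\le\bar t\le C$. The lower bound on $\bar t$ holds because flights with $v_n\ge1$ and $|v|\le2$ last at least a time $c$. Together with Eq. (19) this proves part 4. Lemma 1 then gives $c\le\sigma\le C$, which completes part 3.

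### F. Irreversibility and fluctuations

By Eq. (7) the mean contraction is $\varepsilon j$ per collision. Per unit time it is $\varepsilon J$, which is positive for $\varepsilon\ne0$.

By Eq. (5), Lebesgue almost every orbit has forward average $j$ and backward average $-j$ of $\xi$. By Birkhoff's theorem the two averages agree $\mu$-almost everywhere. Since $j\neq0$, the measure $\mu$ is singular.

The map $IF^{n-1}$ reverses the sign of $X_n$ and has Jacobian $e^{-\varepsilon X_n}$. This gives the usual transient relation (compare Ref. [4]),

$$\mu_0(e^{-s\varepsilon X_n})=\mu_0(e^{-(1-s)\varepsilon X_n}). \tag{22}$$

We must show that the growth rate of these averages exists and is the same for $\mu$.

Let $\mathcal LB=e^{-s\varepsilon\ell_\parallel}B\circ F$, and let $P_s$ be $P$ with the same weight. Then $\mathcal L^n1$ equals $e^{-s\varepsilon X_n}$ up to bounded factors. The weight is constant on each child and along the flow used in Lemma 4. That lemma therefore holds for $\mathcal L$, with the norm $\|\cdot\|'$ obtained by setting $h=0$ in $|\cdot|_1$.

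The density of $P_s^{n_0}$ lies between two positive constants. With $n_1=n_0+2$, the argument leading to Eq. (17) gives, whenever $\bar B\ge0$,

$$\|\mathcal L^{n_1}B\|'\le C\mu_0(B)+C\kappa\|B\|',\qquad\inf\overline{\mathcal L^{n_1}B}\ge c\mu_0(B)-C\kappa\|B\|' .$$

Choose $\Lambda\ge2$ large, and then $K$. These bounds show that $\mathcal L^{n_1}$ preserves the cone

$$\{B:\ \bar B\ge0,\ \|B\|'\le\Lambda\mu_0(B)\}.$$

Put $E_i=\mathcal L^{in_1}1$ and $Z_i=\mu_0(E_i)$. The cone contains $E_i$, and hence also $2\Lambda Z_i-E_i$. It follows that $Z_{i+l}\le2\Lambda Z_iZ_l$. Since the weights are bounded below, $i^{-1}\ln Z_i$ converges to a finite limit.

Moreover $\inf\bar E_i\ge cZ_i$. By Eq. (13) and the weighted form of Eq. (14),

$$\mu_l(E_i)\le CZ_i,\qquad \mu_l(\mathcal LE_i)\ge cZ_i$$

for all $l$. Pointwise $\mathcal LE_i\le CE_i$, and $E_i$ is bounded and continuous $\mu$-almost everywhere. Letting $l\to\infty$ gives $cZ_i\le\mu(E_i)\le CZ_i$. Intermediate values of $n$ change only bounded factors. With Eq. (22) this proves part 5 and completes the proof of the theorem. ∎

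## IV. CONCLUSIONS

A deterministic, time reversible collision rule can thermostat the periodic Lorentz gas over any prescribed range of fields. In that range there is no breakdown of ergodicity, and the current never vanishes at nonzero field. The weak field results of Refs. [2,4,10] on steady states, transport and fluctuations thereby acquire a counterpart far from equilibrium.

For the present rule, the theorem also settles three questions raised in Ref. [7]. Linear response exists, and a fluctuation relation holds. The deterministic steady state is singular at every nonzero field, whereas the stochastic wall has a bounded stationary density. The two states are mutually singular, yet their conductivities agree to order $N^{-c}$.

The theorem concerns the rule (4), and it does not decide these questions for the baker rule of Ref. [7]. The threshold $N_0$ depends on $\varepsilon_0$, and we have not estimated it. Whether one rule can serve for all fields at once remains open, as does the smoothness of $\sigma$ beyond continuity.

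## APPENDIX A: DERIVATIVES OF A FLIGHT

We prove Lemma 2. We also show that $\|Du\|\le C$ on all ghost flights, which is needed in Appendix B.

The function $b$ is smooth on each side of $\varphi_*$ and up to $\varphi=0$, where it vanishes linearly. It and its first two derivatives are $O(e^{-c\varphi^2})$. The derivatives of $X$ are bounded. Those involving $z$, as well as $1-|X|$, are $O(e^{-cz^2})$. In the variables $(\varphi,v_t)$, Eq. (3) therefore gives, on each smooth piece and for $i=1,2$,

$$|\partial_\varphi^iU|\le Ce^{-c\varphi^2},\qquad|\partial_{v_t}^iU|\le C\varphi e^{-c|v|^2},\qquad|\partial_\varphi\partial_{v_t}U|\le Ce^{-c|v|^2}, \tag{A1}$$

$$\operatorname{dist}(U,\partial\mathcal D)\le Cv_ne^{-c|v|^2},\qquad|x|\le C|v|^2. \tag{A2}$$

Direct differentiation gives

$$|\nabla_v\varphi|\le\frac{C(1+\varphi^2)}{1+|v|},\qquad v\cdot\nabla_v\varphi=\frac{\varphi(1+\varphi^2)}{1+|v|^2}. \tag{A3}$$

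In particular $\|D_vU\|\le C/(1+|v|)$. From Eq. (1),

$$\partial_\beta(v_t,v_n)=(-v_n-1/t,\ v_t),\qquad\partial_{\beta'}v=e'/t,\qquad\partial_tv=-v/t-\boldsymbol\varepsilon. \tag{A4}$$

*Flights to another disk.* Here $w_0\le|v|t+\varepsilon_0t^2/2$, so $1/t\le C(1+|v|)$. The only term in Eq. (A4) that can exceed $C(1+|v|)$ is the radial term $v/t$, and the second formula in Eq. (A3) controls it. Thus $|D\varphi|\le C(1+\varphi)^3$ and $|Dv_t|\le C(1+|v|)^2$. The second derivatives are polynomially bounded in $|v|$. By Eq. (A1), $\|Du\|\le C$ and $\|D^2u\|\le C(1+|v|)^k$.

*Hops on one disk.* For $\ell=0$,

$$v_n=\frac{\cos(\beta'-\beta)-1}t-\frac t2\,n\cdot\boldsymbol\varepsilon,\qquad v_t=\frac{\sin(\beta'-\beta)}t-\frac t2\,e\cdot\boldsymbol\varepsilon .$$

The condition $v_n>0$ forces $|\Delta|^2\le|\varepsilon|t^2$ and $v_n\le|\varepsilon|t/2$. Hence $|v|\le C$ and $1/t\le C/v_n$. Differentiating, we find

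$$|Dv_n|\le C,\qquad|Dv_t|+\|D^2v_n\|\le C/v_n,\qquad\|D^2v_t\|\le C/v_n^2 .$$

The factor $\varphi\le v_n$ in Eq. (A1) cancels one power of $1/v_n$. So $\|Du\|\le C$ and $\|D^2u\|\le C/v_n$. This cancellation is the reason for pinching the rectangle in Eq. (3).

By time reversal the same bounds hold for $w$, with primed velocities. In both cases $|Dv_n|\le C(1+|v|)+v_n/t$, and similarly for $v_n'$ on regular flights. Equation (6) then gives

$$|D\ln p|\le C(1+|v|)^3+C(1+|v|)\,(1/v_n+1/v_n') .$$

Now $v_n'\ge d\,(1+|v|)$ by the definition of $d$. Equation (A2) gives $d\le Cv_ne^{-c|v|^2}$ and $d\le|x|\le C|v|^2\le C/t^2$. These inequalities imply all the claims of Lemma 2.

Finally we check $p\le C(1+t)^{-4}$ on regular flights. For $t\ge1$ use $v_n,v_n'\le2H/t$. For $t\le1$ use $1/t\le C(1+|v|)$ and the Gaussian factor if $\ell\ne0$, and $v_n,v_n'\le Ct$ if $\ell=0$.

## APPENDIX B: NEIGHBORHOOD OF THE SINGULARITIES

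We prove Lemma 3. Fix $\beta$. Let $\mathcal A_\delta$ be the union of $\Sigma$ with the values of $u$ of all kinked or $\delta$-grazing ghost flights from $\beta$.

**Step 1.** *If $d(\beta,u)<\delta$, then $u$ lies within $C\delta$ of $\mathcal A_{C\delta}$.*

We may assume that $\delta$ is small and that a nearby ghost flight is given. We slide its starting angle to $\beta$, changing $(\beta',t)$ at bounded speed. By Appendix A its coordinate $u$ moves by $O(\delta)$. If $v_n$ or $t$ tends to zero on the way, then $u$ tends to $\partial\mathcal D$ and we are done.

For a grazing flight we keep $\beta'$ and $t$ fixed. Then $|\partial_\beta v_n'|=|n'\cdot e|/t\le C(1+|v|)$, while $1+|v|$ changes by a bounded factor. The flight thus stays $C\delta$-grazing.

For a kinked flight put $r_t=tv_t'$, $r_n=tv_n'$ and $h=(t^2+r_t^2)^{1/2}$. The two kink equations are $r_t=0$ and $h-r_n/\varphi_*=0$. Their $\beta$-derivatives are bounded, and

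$$\partial_{\beta'}r_t=1+r_n,\qquad\partial_{\beta'}r_n=-r_t,\qquad\partial_t(tv')=\boldsymbol\varepsilon t .$$

The first equation can therefore be maintained by adjusting $\beta'$ at bounded speed. If $v_n'$ reaches zero, we continue as for a grazing flight.

On the second kink, $t\le h\le2H/\varphi_*$. Hence $|\varepsilon|t<1/3$, and the bound on $|\varepsilon|t^2$ in Eq. (2) is strict. The derivative of $h-r_n/\varphi_*$ in the unit direction $(r_t,t)/h$ of the $(\beta',t)$ plane is at least $1-\frac32|\varepsilon|t\ge\frac12$. So this equation can also be maintained at bounded speed.

These derivative bounds also show that the kinked flights from $\beta$ form curves, whose image in $\mathcal D$ has zero area.

**Step 2.** *The set $\mathcal A_\delta$ contains no disc of radius $L\delta$, for a large constant $L$.*

Suppose it contains one, centered at $U(v^0)$. By Eq. (A2), $v^0_n\ge cL\delta(1+|v^0|)$. Let $V$ be the velocity disc around $v^0$ of radius $\rho=c_2L\delta(1+|v^0|)$, with $c_2$ small. Then $\rho/v_n^0\le Cc_2$. Since $\|D_vU\|\le C/(1+|v|)$, the map $U$ sends $V$ into the given disc. Almost all of $V$ therefore consists of $\delta$-grazing velocities.

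Fix $\ell$ and consider the polynomial

$$\Pi(t)=|n+v^0t+\boldsymbol\varepsilon t^2/2-\ell|^2-1,$$

divided by $t$ if $\ell=0$. Its value at zero is at least $2w_0$ if $\ell\neq0$, and equals $2v_n^0$ if $\ell=0$. If a ghost flight with $v\in V$ ends at time $t$, then $\rho t\le Cc_2$, and $|\Pi(t)|$ is at most $3\rho t$ or $3\rho$, respectively.

In either case $|\Pi(t)|<\Pi(0)/16$ for small $c_2$. Since $\Pi$ has degree at most four, one of its complex roots $t_i$ satisfies $|1-t/t_i|<1/2$. The possible flight times thus form a set with $\int dt/t\le4\ln3$.

For fixed $t$, the map $\beta'\mapsto v$ traces a circle at speed $1/t$. The angles mapped into $V$ therefore have measure at most $2\pi\rho t$. The Jacobian of $(\beta',t)\mapsto v$ is $|v_n'|/t^2$. Summing over the finitely many $\ell$ gives

$$\pi\rho^2\le C\sum_\ell\int\frac{\delta(1+|v^0|)}{t^2}\,\rho t\,dt\le C\delta(1+|v^0|)\rho .$$

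This is impossible for large $L$.

**Step 3.** *Counting squares.*

Sets definable from algebraic operations, $\exp$ and $\operatorname{erf}$ form an o-minimal structure, by Wilkie's theorem [17]. In such a structure the boundary of a planar set has dimension at most one. Moreover, the members of a definable family have a uniformly bounded number of connected components [18].

The sets $\mathcal A_\delta$ form a definable family with parameters $\varepsilon,\beta,\delta$. Hence $\partial\mathcal A_\delta$ has at most $C$ components, and it meets all but finitely many lines of a given direction in at most $C$ points. In a generically placed grid of $M\times M$ squares, a square that meets $\partial\mathcal A_\delta$ either has one of these points on an edge or contains a whole component. At most $CM$ squares do so.

By Steps 1 and 2, the set $\{d(\beta,\cdot)\le\delta\}$ lies within $C\delta$ of $\partial\mathcal A_{C\delta}$. Divide a square of size $\rho$ into $M^2$ equal squares. For $K\ge4M$, the function $g$ varies by at most $\rho/M$ on the large square, so we may freeze $\beta$ at the cost of doubling $\delta$. It follows that at most $CM$ of the small squares contain a point with $d(g(u),u)\le\rho/M$. Here $C$ does not depend on $M$.

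Fix $M$ so that $C\le M^{1/10}$, and iterate. The set $\{d(g(u),u)\le RM^{-i}\}$ is covered by $M^{11i/10}$ squares of size $RM^{-i}$. Its area is therefore at most $CM^{-9i/10}R^2$, which proves Lemma 3. ∎
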